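\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}[1]{\widehat{#1}}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\diam}{diam}

\title[Brunn--Minkowski from strong subadditivity]{Brunn--Minkowski inequalities from strong subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brunn--Minkowski inequality on connected compact sets in the plane for every translation invariant, strongly subadditive capacity that is homogeneous of degree $\beta\ge1$. The threshold is sharp, and we determine the equality cases when $\beta>1$. In higher dimensions the inequality holds for $\beta\ge2$ on convex bodies whose horizontal slices are dilates of one fixed body, in particular on coaxial bodies of revolution. No differential equation is involved. The results therefore apply to nonlinear fractional Sobolev capacities with arbitrary anisotropy, and to capacities of general stable processes.
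\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:intro}

Why should a capacity satisfy a Brunn--Minkowski inequality? The standard proofs compare equilibrium potentials by means of a local elliptic equation. For Riesz capacity in $\R^n$ with exponent $n-1\le p<n$, Clark and Laugesen \cite{CL26} obtain that equation from the Caffarelli--Silvestre extension. No such extension is available for the fractional $q$-Laplacian, or for a general anisotropic jump process.

This paper shows that in the plane no equation is needed. The inequality follows from translation invariance, scaling and Choquet's strong subadditivity, in exactly the range of degrees $\beta\ge n-1=1$. The same three properties suffice in every dimension for convex bodies that share an axis and a cross-section.

\subsection*{Capacities}

Write $B_n$ for the closed unit ball in $\R^n$, $|E|$ for Lebesgue measure and $\hull E$ for the convex hull. Let $\beta>0$. A \emph{capacity of degree $\beta$} on $\R^n$ is a function $F$ from the compact subsets of $\R^n$ to $[0,\infty)$ such that:
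\begin{enumerate}
\item[(C1)] $F(E)\le F(E')$ when $E\subset E'$, and $F(E+\eps B_n)\to F(E)$ as $\eps\downarrow0$;
\item[(C2)] $F(tE+x)=t^\beta F(E)$ for $t>0$ and $x\in\R^n$;
\item[(C3)] $F(E\cup E')+F(E\cap E')\le F(E)+F(E')$.
\end{enumerate}
Property (C3) is strong subadditivity \cite{Ch54}. Neither rotation invariance nor smoothness is assumed. We study the inequality
\begin{equation}\label{eq:BM}
F(K+L)^{1/\beta}\ge F(K)^{1/\beta}+F(L)^{1/\beta}.
\end{equation}

\begin{theorem}[Brunn--Minkowski for planar capacities]\label{thm:plane}
Let $F$ be a capacity of degree $\beta\ge1$ on $\R^2$. Then \eqref{eq:BM} holds for all nonempty connected compact sets $K,L\subset\R^2$.
\end{theorem}

For the higher dimensional result, fix a convex body $D\subset\R^{n-1}$ with the origin in its interior. A \emph{$D$-body} is a nonempty compact convex subset of $\R^{n-1}\times\R$ each of whose nonempty horizontal slices has the form $rD\times\{z\}$ with $r\ge0$. Prisms, cones and frusta over $D$ are examples. When $D=B_{n-1}$, the $D$-bodies are the convex bodies of revolution about the vertical axis.

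\begin{theorem}[Brunn--Minkowski for coaxial bodies]\label{thm:axial}
Let $n\ge3$ and let $F$ be a capacity of degree $\beta\ge2$ on $\R^n$. Then \eqref{eq:BM} holds whenever $K$ and $L$ are $D$-bodies for the same $D$.
\end{theorem}

The condition $\beta\ge2$ does not grow with the dimension, and $F$ need not share any symmetry of the bodies.

\subsection*{Equality}

\begin{theorem}[Equality in the plane]\label{thm:equality}
Let $F$ be a capacity of degree $\beta>1$ on $\R^2$, and let $K,L$ be connected compact sets with $F(K),F(L)>0$. Equality holds in \eqref{eq:BM} if and only if $\hull K,\hull L$ are positively homothetic, $F(K)=F(\hull K)$ and $F(L)=F(\hull L)$.
\end{theorem}

No such statement is possible for $\beta=1$. The average length of the projections of $E$ onto lines is a capacity of degree $1$, and it is additive on convex sets.

\subsection*{Nonlinear and anisotropic capacities}

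Let $0<s<1<q<\infty$ with $sq<n$, and let $\varpi$ be any finite positive measure on the unit sphere. The \emph{fractional Sobolev capacity} of $E$ is
\begin{equation}\label{eq:sobolev}
\inf_u\int_{\mathbb S^{n-1}}\int_0^\infty\!\int_{\R^n}
\frac{|u(x+r\theta)-u(x)|^q}{r^{1+sq}}\,dx\,dr\,d\varpi(\theta),
\end{equation}
where $u$ ranges over compactly supported Lipschitz functions with $u\ge1$ near $E$. We call $\alpha=sq$ its order. When $\varpi$ is surface measure, \eqref{eq:sobolev} is the usual $W^{s,q}$-capacity, associated with the fractional $q$-Laplacian.

Next let $X$ be a c\`adl\`ag process in $\R^n$ with stationary increments and $X_0=0$. Suppose $(X_{ct})_t$ has the law of $(c^{1/\alpha}X_t)_t$ for every $c>0$, where $0<\alpha<n$. Write $R_T$ for the closure of $X([0,T])$ and assume $\E|B_n+R_1|<\infty$. The \emph{sausage capacity} of $E$, of order $\alpha$, is
\begin{equation}\label{eq:sausage}
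\lim_{T\to\infty}T^{-1}\,\E|E+R_T|.
\end{equation}
For a strictly stable L\'evy process, symmetric or not, this is the capacity of classical potential theory \cite{Sp64,PS71}. The definition also covers fractional Brownian motion, which is not Markovian.

\begin{corollary}[Fractional capacities]\label{cor:fractional}
Let $F$ be one of the capacities \eqref{eq:sobolev} or \eqref{eq:sausage}, of order $\alpha$, and put $\beta=n-\alpha$. Then \eqref{eq:BM} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$, $\alpha\le1$, and $K,L$ are nonempty connected compact sets;
\item[(b)] $n\ge3$, $\alpha\le n-1$, and $K,L$ are such sets lying in a common plane;
\item[(c)] $n\ge3$, $\alpha\le n-2$, and $K,L$ are $D$-bodies.
\end{enumerate}
\end{corollary}

When $n\ge4$, case (c) includes every strictly stable L\'evy process.

\subsection*{Mean width and diameter}

Write $w(K)$ for the mean width of $\hull K$, so that $w(B_2)=2$.

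\begin{corollary}[Disks are extremal]\label{cor:width}
Let $F$ be a rotation invariant capacity of degree $\beta\ge1$ on $\R^2$. Every nonempty compact set $K$ satisfies
\[
F(K)\le F(B_2)\Bigl(\frac{w(K)}2\Bigr)^{\beta}\le F(B_2)\Bigl(\frac{\diam K}2\Bigr)^{\beta}.
\]
\end{corollary}

\subsection*{Failure below degree $n-1$}

For every $n\ge2$ and $n-2<\beta<n-1$, Example~\ref{ex:grid} gives a capacity of degree $\beta$ on $\R^n$ that violates \eqref{eq:BM} on rectangular boxes. Thus Theorem~\ref{thm:plane} is sharp. Riesz $p$-capacity, raised to the power $p$, has degree $p$. The endpoint $p=n-1$ of \cite[Theorem 2]{CL26} is therefore also the point below which the axioms alone cannot give Brunn--Minkowski for general convex bodies.

\subsection*{What remains open}

We do not treat disconnected planar sets, general convex bodies in dimensions $n\ge3$, or Riesz exponents below $n-2$. The second of these seems the most important.

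\begin{problem}[General convex bodies]\label{prob:general}
Let $n\ge3$. Does every capacity of degree $\beta\ge n-1$ on $\R^n$ satisfy \eqref{eq:BM} on convex bodies?
\end{problem}

\subsection*{Structure of the paper}

Section~\ref{sec:literature} discusses earlier results and the sources of the ideas used here. Section~\ref{sec:hessian} studies the Hessian of a capacity along families of polygons. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane} and Theorem~\ref{thm:axial} in Section~\ref{sec:axial}. Section~\ref{sec:equality} contains the proofs of Theorem~\ref{thm:equality} and the corollaries, and Section~\ref{sec:counter} the counterexample.

\section{\bf Earlier capacitary inequalities}\label{sec:literature}

\subsection*{Local capacities}

Pommerenke \cite{P59} established superadditivity of logarithmic capacity on planar continua, the class of sets in Theorem~\ref{thm:plane}. Borell \cite{B83} treated Newtonian capacity of convex bodies, and the equality cases are due to Caffarelli--Jerison--Lieb \cite{CJL96}. Colesanti--Salani \cite{CS03} passed to the $q$-Laplacian, and Akman--Gong--Hineman--Lewis--Vogel \cite{AGHLV22} to anisotropic nonlinear operators. Akman \cite{A26} removed the convexity assumption for the $q$-Laplacian. Corollary~\ref{cor:fractional} is a nonlocal counterpart of \cite{CS03,AGHLV22} for the sets listed there.

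\subsection*{Nonlocal capacities}

Novaga--Ruffini \cite{NR15} handled the Riesz exponent $p=n-1$ by harmonic extension. Clark--Laugesen proved the inequality on the line \cite{CLline}, and for $n-1\le p<n$ in all dimensions \cite{CL26} using the weighted extension of Caffarelli--Silvestre \cite{CS07}. Their theorems allow arbitrary compact sets, so for those kernels they are stronger than ours. They concern the linear isotropic case, $q=2$ with $\varpi$ uniform. We know of no earlier Brunn--Minkowski inequality in dimension $n\ge2$ for \eqref{eq:sobolev} with $q\ne2$, or for general stable processes.

\subsection*{Sources of the method}

Expressing Brunn--Minkowski through the signature of a Hessian goes back to Hilbert and Alexandrov; see \cite[Chapter 7]{S14} and Colesanti \cite{C08}. Strong subadditivity gives this Hessian the sign pattern of a stressed convex polygon with struts along its diagonals. The linear algebra in the planar case is a version of Connelly's theorem \cite{Co82} on the stability of such frameworks. For the link between volume Hessians and stress matrices, see Izmestiev \cite{I10}.

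The passage to connected sets combines a winding number argument, in the spirit of \cite{P59}, with Shapley's averaging over random orders \cite{Sh53}. Connectedness plays a similar role in the concavity theorem of Fradelizi--Marsiglietti \cite{FM14} for planar parallel area. The Poisson smoothing in Section~\ref{sec:axial} uses the first order perturbation formula of \cite[Chapter 19]{LP17}. Apart from the classical Brunn--Minkowski theorem for area, everything we need from these sources is proved below.

\section{\bf The Hessian of a capacity on polygons}\label{sec:hessian}

Throughout the proofs, $F$ has degree $\beta\ge1$ and is not identically zero. By (C1) and (C2), it is then positive on every set with interior points. We often use (C3) in the following form, which follows with the help of (C1):
\begin{equation}\label{eq:diminishing}
F(E'\cup T)-F(E')\le F(E\cup T)-F(E)\qquad\text{when }E\subset E'.
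\end{equation}

\subsection*{Polygons with fixed normals}

Fix an odd integer $N\ge3$ and put
\[
\delta=\pi/N,\qquad s_k=\sin k\delta,\qquad c_k=\cos k\delta .
\]
For $h=(h_k)$ indexed by $\Z/2N\Z$, let
\[
P(h)=\{(r,z)\in\R^2: s_kr+c_kz\le h_k\text{ for all }k\},\qquad
\ell_k=\frac{h_{k+1}+h_{k-1}-2h_k\cos\delta}{\sin\delta}.
\]
When all $\ell_k$ are positive, they are the side lengths of $P(h)$. On this set of vectors, $h\mapsto P(h)$ is Minkowski linear. We work in two settings.

In the \emph{planar setting}, $\CC$ is the open convex cone of all $h$ with every $\ell_k>0$, and $K(h)=P(h)$.

In the \emph{axial setting} we impose $h_{-k}=h_k$ as well, so that the coordinates on $\CC$ are $h_0,\dots,h_N$. We put
\[
K(h)=\{(x,z):(\|x\|_D,z)\in P(h)\},
\]
where $\|\cdot\|_D$ is the gauge of $D$. This is a $D$-body, and it too depends linearly on $h$.

In both settings, two indices are \emph{distant} if they are neither equal nor consecutive. In the planar setting, consecutive is understood cyclically. Define
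\[
\Phi(h)=F(K(h)),\qquad G=\Phi^{1/\beta}.
\]
After a translation, $K(h')\subset(1+C|h-h'|)K(h)$ for $h,h'$ near a given point of $\CC$. Hence $\Phi$ is locally Lipschitz. Let $Q=(\partial_i\partial_j\Phi)$ be its Hessian in the sense of distributions on $\CC$. For a matrix $M$, write $M[\phi,\psi]=\sum M_{ij}\phi_i\psi_j$ and $M[\phi]=M[\phi,\phi]$. The vectors may depend smoothly on $h$. Euler's relation gives
\begin{equation}\label{eq:euler}
Qh=(\beta-1)\nabla\Phi,\qquad Q[h]=\beta(\beta-1)\Phi .
\end{equation}
Translation invariance gives $Qc=0$ in both settings, and $Qs=0$ in the planar setting.

\begin{lemma}[Sign of the distant entries]\label{lem:sign}
If $i,j$ are distant, then $\Gamma_{ij}:=-Q_{ij}$ is a nonnegative measure.
\end{lemma}

\begin{proof}
Sides $i$ and $j$ of $P(h)$ are disjoint. Hence for small $a,b>0$, locally uniformly in $h$, the bodies $K(h+ae_i)$ and $K(h+be_j)$ have intersection $K(h)$ and union $K(h+ae_i+be_j)$. By (C3), the mixed second difference of $\Phi$ is nonpositive. Divide by $ab$ and let $a,b\downarrow0$.
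\end{proof}

\subsection*{Removing the distant entries}

For $0<j-i<N$, define the quadratic form
\[
q_{ij}[\phi]=\frac{2\phi_i\phi_j-(\phi_i^2+\phi_j^2)\cos((j-i)\delta)}{\sin((j-i)\delta)}.
\]

\begin{lemma}[Replacing a diagonal by a chain of sides]\label{lem:route}
For each distant pair $\{i,j\}$ there is a constant positive semidefinite matrix $E^{ij}$ with $E^{ij}c=E^{ij}s=0$. Its $(i,j)$ entry equals $1$, and its entries at all other distant pairs vanish.
\end{lemma}

\begin{proof}
Label the pair so that $2\le j-i\le N$. If $j-i=N$, take $E^{ij}[\phi]=(\phi_i+\phi_j)^2$. Otherwise take
\[
E^{ij}=\sin((j-i)\delta)\Bigl(q_{ij}-\sum_{k=i}^{j-1}q_{k,k+1}\Bigr).
\]
The distant entries are as claimed. The bracket is the sum of $q_{i,k+1}-q_{ik}-q_{k,k+1}$ over $i<k<j$. With $a=(k-i)\delta$, comparison of coefficients shows
\[
(q_{i,k+1}-q_{ik}-q_{k,k+1})[\phi]
=\frac{\bigl(\phi_k\sin(a+\delta)-\phi_i\sin\delta-\phi_{k+1}\sin a\bigr)^2}{\sin a\,\sin\delta\,\sin(a+\delta)}.
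\]
This is nonnegative, and the linear form in the numerator vanishes at $c$ and $s$.
\end{proof}

Summing over unordered distant pairs, put
\begin{equation}\label{eq:J}
J=Q+\sum\Gamma_{ij}E^{ij},\qquad g_k=J_{k,k+1}\sin\delta .
\end{equation}
The matrix $J$ has no distant entries. Moreover,
\begin{equation}\label{eq:QJ}
Q[\psi]\le J[\psi]\quad\text{for every }\psi,\qquad Jc=0,\qquad Js=Qs.
\end{equation}
Since $c_ks_{k+1}-s_kc_{k+1}=\sin\delta$, computing $c_k(Js)_k-s_k(Jc)_k$ gives the Wronskian identity
\begin{equation}\label{eq:wronskian}
g_k-g_{k-1}=c_k\,(Qs)_k .
\end{equation}
In the axial setting we interpret $g_{-1}=g_N=0$.

\subsection*{From the Hessian to concavity}

\begin{lemma}[Concavity criterion]\label{lem:concave}
Let $\phi$ be a constant vector. Suppose there are a smooth function $t$ and a continuous function $\kappa\ge0$ on $\CC$ such that $Q[\phi-th]\le-\beta\kappa\Phi$. Then $G''\le-\kappa G$ in the sense of distributions along every segment $\tau\mapsto h+\tau\phi$ in $\CC$.
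\end{lemma}

\begin{proof}
Let primes denote derivatives in direction $\phi$. By \eqref{eq:euler},
\[
\Phi''\le(\beta-1)\bigl(2t\Phi'-t^2\beta\Phi\bigr)-\beta\kappa\Phi
\le\frac{\beta-1}{\beta}\,\frac{(\Phi')^2}{\Phi}-\beta\kappa\Phi .
\]
The right side is locally bounded, so $\Phi''$ is a Radon measure. Since $\Phi^{1/\beta-1}$ is locally Lipschitz, the product rule applies to $G'=\beta^{-1}\Phi^{1/\beta-1}\Phi'$ and gives $G''\le-\kappa G$ on $\CC$. Both $G$ and $\kappa G$ are continuous. Mollification therefore transfers the inequality to each segment.
\end{proof}

\subsection*{Approximation}

Given a nonempty compact convex set $P\subset\R^2$, let $h^N$ consist of the values of the support function of $P+N^{-1}B_2$ in the directions $(s_k,c_k)$. Then $h^N\in\CC$, the map $P\mapsto h^N$ preserves convex combinations, and $P(h^N)$ contains $P$ and converges to it as $N\to\infty$. By (C1), the capacities converge too.

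The same applies to a $D$-body, upon taking $P=\{(r,z):|r|D\times\{z\}\text{ lies in the body}\}$. Concavity of $G$ on $\CC$ for all $N$ therefore implies \eqref{eq:BM}, for convex sets in the planar setting and for $D$-bodies in the axial one.

\section{\bf Proof of Theorem~\ref{thm:plane} --- connected sets in the plane}\label{sec:plane}

\subsection*{Step 1 --- convex sets}

\begin{proposition}[Comparison with area]\label{prop:convex}
Inequality \eqref{eq:BM} holds for nonempty compact convex sets $K,L\subset\R^2$. If both have interior points, then the functions
\[
\mathcal G(\tau)=F\bigl((1-\tau)K+\tau L\bigr)^{1/\beta},\qquad a(\tau)=\bigl|(1-\tau)K+\tau L\bigr|^{1/2}
\]
satisfy, in the sense of distributions on $(0,1)$,
\begin{equation}\label{eq:compare}
\mathcal G''\le(\beta-1)\,\frac{a''}{a}\,\mathcal G\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Work in the planar setting and put $A=\sum_kq_{k,k+1}$. Then $A[h]=\sum h_k\ell_k=2|P(h)|$ and $Ac=As=0$.

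Because $Qs=0$, identity \eqref{eq:wronskian} shows that all the $g_k$ equal one distribution $g$. The matrix $J-gA$ is then diagonal. It annihilates both $c$ and $s$, and so it vanishes. Thus $J=gA$. Testing \eqref{eq:QJ} on $h$ itself and using \eqref{eq:euler} yields
\begin{equation}\label{eq:g}
g\,A[h]\ge\beta(\beta-1)\Phi\ge0 .
\end{equation}

Given a constant vector $\phi$, set $\psi=\phi-th$ with $t=A[\phi,h]/A[h]$. Direct differentiation gives
\[
\frac{A[\psi]}{A[h]}=\frac{\partial_\phi^2\sqrt{A[h]}}{\sqrt{A[h]}},
\]
which is nonpositive by the Brunn--Minkowski inequality for area. Hence by \eqref{eq:QJ} and \eqref{eq:g},
\[
Q[\psi]\le g\,A[\psi]\le\beta(\beta-1)\Phi\,\frac{A[\psi]}{A[h]}.
\]
Lemma~\ref{lem:concave}, with $\kappa=-(\beta-1)A[\psi]/A[h]$, proves \eqref{eq:compare} for polygons in $\CC$.

Now let $N\to\infty$ in the approximation of Section~\ref{sec:hessian}. This gives \eqref{eq:BM}. It also gives \eqref{eq:compare}, because the capacities converge boundedly and the areas are quadratic polynomials in $\tau$ whose limit is positive on $[0,1]$.
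\end{proof}

\subsection*{Step 2 --- covering the gaps in the sum}

The next lemma says that the part of the convex hull missed by $K+L$ can be covered by pieces of the gaps in $K$ and $L$, with each piece used only once.

\begin{lemma}[Covering by translated gaps]\label{lem:cover}
Let $K,L$ be connected finite unions of closed squares of the lattice $\eps\Z^2$. There are maps
\[
x:\hull K\setminus K\to L\cap\eps\Z^2,\qquad y:\hull L\setminus L\to K\cap\eps\Z^2
\]
such that every point of $(\hull K+\hull L)\setminus(K+L)$ has the form $v+x(v)$ or $v+y(v)$.
\end{lemma}

\begin{proof}
Call a maximal open segment in $\partial\hull K\setminus K$ a \emph{lid} of $K$. The vertices of $\hull K$ are lattice points of $K$, so each lid lies in one edge and has its endpoints in $K$.

A component of $\hull K\setminus K$ contains at most one lid. Otherwise an arc in that component would join two lids. It would separate the endpoints of the first lid from each other in $\hull K$, contradicting connectedness of $K$. Call the component a \emph{pocket} if it contains a lid, and a \emph{hole} if not. The holes are the bounded components of $\R^2\setminus K$. Use the same terms for $L$.

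By arranging the edges in order of direction, traverse $\partial(\hull K+\hull L)$ once as $\xi(t)+\eta(t)$. Here $\xi$ traverses $\partial\hull K$ and $\eta$ traverses $\partial\hull L$, and whenever one runs along an edge, the other rests at a vertex. Let $\xi_0,\eta_0$ be the starting vertices. On the pocket of a lid $I$ of $K$, let $x$ equal the vertex $x_I$ at which $\eta$ rests while $\xi$ crosses $I$. On the holes of $K$, let $x=\eta_0$. Define $y$ symmetrically.

Suppose $z\in(\hull K+\hull L)\setminus(K+L)$ is not of the required form. Then $z$ lies on no translated lid. The rest of the curve $\xi+\eta$ lies in $K+L$, so $z$ is not on the curve, and the curve winds once around $z$.

The connected set $z-L$ misses $K$. If it met a hole of $K$, it would lie in that hole, and then $v=z-\eta_0$ would give $z=v+x(v)$. Thus $z-L$ lies in the unbounded component of $\R^2\setminus K$. Similarly $z-K$ lies in the unbounded component of $\R^2\setminus L$.

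Replace each lid $I$ in $\xi$ by a path in $K$ with the same endpoints. This changes the winding number of $\xi+\eta$ about $z$ by the winding number about $z-x_I$ of a loop in $K\cup I$. The point $z-x_I$ lies neither in $K$, nor in a hole, nor in the pocket of $I$. It can therefore be joined to infinity without meeting $K\cup I$, and so the change is zero. Treat the lids of $L$ in the same way.

We obtain a loop $(\tilde\xi,\tilde\eta)$ in $K\times L$ such that $\tilde\xi+\tilde\eta$ winds once around $z$. Within $K\times L$, this loop is homotopic to $(\tilde\xi,\eta_0)$ followed by $(\xi_0,\tilde\eta)$. Sums of points of $K$ and $L$ avoid $z$, so the winding number is preserved. But $\tilde\xi$ does not wind around $z-\eta_0$, and $\tilde\eta$ does not wind around $z-\xi_0$. This contradiction proves the lemma.
\end{proof}

\subsection*{Step 3 --- the convexity deficit is subadditive}

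\begin{proposition}[Deficit inequality]\label{prop:deficit}
For nonempty connected compact sets $K,L\subset\R^2$,
\begin{equation}\label{eq:deficit}
F(\hull K+\hull L)-F(K+L)\le\bigl(F(\hull K)-F(K)\bigr)+\bigl(F(\hull L)-F(L)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For finite $S\subset\eps\Z^2$, put $f(S)=F(S+[-\eps,\eps]^2)$. Give the lattice points independent labels, uniformly distributed in $[0,1]$. For finite sets $S\subset S'$ and $v\in S'\setminus S$, let $S_v$ consist of $S$ together with those points of $S'$ whose labels are smaller than the label of $v$. Define
\[
m(v;S,S')=\E\bigl[f(S_v\cup\{v\})-f(S_v)\bigr]\ge0 .
\]
Adding the points of $S'\setminus S$ in order of their labels shows that
\begin{equation}\label{eq:telescope}
\sum_{v\in S'\setminus S}m(v;S,S')=f(S')-f(S).
\end{equation}
Suppose $x$ is a lattice vector with $S+x\subset T$, $S'+x\subset T'$ and $v+x\notin T$, where $T\subset T'$. When the labels are translated by $x$, we have $S_v+x\subset T_{v+x}$. Hence \eqref{eq:diminishing} and translation invariance give
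\begin{equation}\label{eq:shapley}
m(v+x;T,T')\le m(v;S,S').
\end{equation}

Let $K^\eps$ and $L^\eps$ be the unions of the closed lattice squares that meet $K$ and $L$, respectively. These sets are connected. Write $K_0,L_0,M_0$ for the sets of lattice points in $K^\eps$, $L^\eps$ and $K^\eps+L^\eps$. Write $K_0',L_0',M_0'$ for the sets of lattice points in their convex hulls.

By Lemma~\ref{lem:cover}, each $z\in M_0'\setminus M_0$ has the form $v+x(v)$ with $v\in K_0'\setminus K_0$, or $v+y(v)$ with $v\in L_0'\setminus L_0$. Choose one such representation for each $z$. Within each of the two types, different points $z$ use different points $v$. By \eqref{eq:shapley}, the number $m(z;M_0,M_0')$ is at most $m(v;K_0,K_0')$ in the first case and at most $m(v;L_0,L_0')$ in the second. Summing with the help of \eqref{eq:telescope} yields
\[
f(M_0')-f(M_0)\le f(K_0')-f(K_0)+f(L_0')-f(L_0).
\]

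Each of $K^\eps$, $L^\eps$, $K^\eps+L^\eps$ and their convex hulls is a union of translates of $[0,\eps]^2$, and each such translate contains a lattice point. So each of the six lattice sets, after thickening by $[-\eps,\eps]^2$, contains the corresponding set in \eqref{eq:deficit}. It also lies within distance $O(\eps)$ of that set. Let $\eps\downarrow0$ and use (C1).
\end{proof}

\subsection*{Step 4 --- conclusion}

The function
\[
\Theta(a,b)=(a^{1/\beta}+b^{1/\beta})^\beta-a-b
\]
is nondecreasing in each variable on $[0,\infty)^2$, because $\beta\ge1$. Propositions~\ref{prop:deficit} and \ref{prop:convex} give
\begin{equation}\label{eq:chain}
\begin{aligned}
F(K+L)-F(K)-F(L)&\ge F(\hull K+\hull L)-F(\hull K)-F(\hull L)\\
&\ge\Theta\bigl(F(\hull K),F(\hull L)\bigr)\ge\Theta\bigl(F(K),F(L)\bigr).
\end{aligned}
\end{equation}
This is \eqref{eq:BM}, and so Theorem~\ref{thm:plane} is proved.

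\subsection*{Where was $\beta\ge1$ used?}

The essential use is in \eqref{eq:g}. The Hessian of $\Phi$ is a multiple $g$ of the form $A$, minus a positive semidefinite form, and homogeneity of degree at least $1$ forces $g\ge0$. Example~\ref{ex:grid} shows that the conclusion fails without this assumption. Proposition~\ref{prop:deficit} holds for every degree.

\section{\bf Proof of Theorem~\ref{thm:axial} --- coaxial bodies}\label{sec:axial}

Work now in the axial setting, with $\beta\ge2$. The vector $s$ no longer represents a translation. Instead,
\[
K(h+\eps s)=K(h)+\eps D,
\]
where $D$ is identified with $D\times\{0\}$. The main task is to show that adding $D$ increases every first derivative of $\Phi$.

\begin{proposition}[Horizontal enlargement]\label{prop:enlarge}
For each $k$, the distribution $(Qs)_k$ is a nonnegative measure on $\CC$.
\end{proposition}

The proposition is proved in Steps 1--3, and Step 4 deduces the theorem.

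\subsection*{Step 1 --- smoothing the capacity}

Fix $\Lambda>0$. For $\rho>0$, let $\Pi$ be a Poisson process on $\R^n$ with intensity $\Lambda\rho^{-n}$. For compact $E$ and $X\in\R^n$, define
\begin{align*}
F_\rho(E)&=\E\,F\bigl((\Pi\cap E)+\rho B_n\bigr),\\
W_\rho(E,X)&=\Lambda\rho^{-n}\,\E\Bigl[F\bigl(((\Pi\cap E)\cup\{X\})+\rho B_n\bigr)-F\bigl((\Pi\cap E)+\rho B_n\bigr)\Bigr].
\end{align*}
By (C1), the capacity of a finite union of balls is an upper semicontinuous function of the centers, so these expectations are well defined. The function $W_\rho$ is nonnegative and bounded, and it is unchanged when $E$ and $X$ are translated together. From \eqref{eq:diminishing} and (C2) we obtain
\begin{align}
W_\rho(E,X)&\ge W_\rho(E',X)\qquad\text{when }E\subset E',\label{eq:antitone}\\
W_\rho(\lambda E,\lambda X)&=\lambda^{\beta-n}\,W_{\rho/\lambda}(E,X).\label{eq:scale}
\end{align}

A set of small measure $v$ contains a point of $\Pi$ with probability $O(v)$, and two or more points with probability $O(v^2)$. The first fact shows that $F_\rho(E)$ and $W_\rho(E,X)$ are Lipschitz with respect to the measure of the symmetric difference, for sets $E$ in a fixed bounded region. In particular, $W_\rho(E,X)$ is continuous in $X$ when $E$ is convex. The second fact shows that for $E\subset E'$,
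\[
F_\rho(E')-F_\rho(E)=\int_{E'\setminus E}W_\rho(E,X)\,dX+O\bigl(|E'\setminus E|^2\bigr).
\]

Consequently $\Phi_\rho(h)=F_\rho(K(h))$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:first}
\partial_k\Phi_\rho(h)=\int_{\Sigma_k(h)}W_\rho(K(h),X)\,d\omega(X).
\end{equation}
Here $\Sigma_k(h)$ is the part of $\partial K(h)$ generated by side $k$. On the top and bottom faces, $k=0,N$, the measure $\omega$ is $(n-1)$-dimensional Lebesgue measure. On the other faces,
\[
d\omega=r^{n-2}\,d\ell\,d\mathfrak m(\theta),\qquad X=(r\theta,z),\quad\theta\in\partial D,
\]
where $d\ell$ is arclength along side $k$, and $\mathfrak m$ is the measure on $\partial D$ for which $dx=r^{n-2}\,dr\,d\mathfrak m$.

\subsection*{Step 2 --- comparison with a dilation}

Restrict $h$ to a relatively compact open subset of $\CC$. All nonempty slices of $K=K(h)$ then have the form $rD$ with $r\ge r_*$, for some fixed $r_*>0$. Fix $\eps>0$ and put $\lambda_*=1+\eps/r_*$.

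Write a point of $\Sigma_k(h)$ as $X=(r\theta,z)$, where $rD$ is the slice at height $z$ and $\theta\in D$. Set $\lambda=1+\eps/r$, so that $1\le\lambda\le\lambda_*$. Since $K-X\supset r(D-\theta)$, convexity gives
\[
K+\eps(D-\theta)\subset K+\frac\eps r(K-X)=\lambda K-(\lambda-1)X .
\]
Translation invariance, \eqref{eq:antitone} and \eqref{eq:scale} now imply
\[
W_\rho(K+\eps D,X+\eps\theta)\ge W_\rho(\lambda K,\lambda X)=\lambda^{\beta-n}W_{\rho/\lambda}(K,X).
\]

The map $X\mapsto X+\eps\theta$ carries $\Sigma_k(h)$ onto $\Sigma_k(h+\eps s)$. It multiplies $\omega$ by $\lambda^{n-2}$ on a lateral face, and by $\lambda^{n-1}$ on the top or bottom. Hence \eqref{eq:first} gives
\begin{equation}\label{eq:gain}
\partial_k\Phi_\rho(h+\eps s)\ge\int_{\Sigma_k(h)}\lambda^{\beta-2}\,W_{\rho/\lambda}(K,X)\,d\omega
\ge\int_{\Sigma_k(h)}W_{\rho/\lambda}(K,X)\,d\omega .
\end{equation}
The last inequality is the only place where $\beta\ge2$ is needed.

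\subsection*{Step 3 --- averaging over scales}

The smoothing scale on the right of \eqref{eq:gain} depends on $X$. To remove this dependence, integrate with respect to $d\rho/\rho$ over $[\sigma^2,\sigma]$, where $0<\sigma<1/\lambda_*$. For each $X$, the interval $[\sigma^2/\lambda,\sigma/\lambda]$ contains $[\sigma^2,\sigma/\lambda_*]$. Since $W_\rho\ge0$, we conclude that
\begin{equation}\label{eq:averaged}
\partial_k\left(\int_{\sigma^2}^{\sigma}\Phi_\rho(h+\eps s)\,\frac{d\rho}\rho
-\int_{\sigma^2}^{\sigma/\lambda_*}\Phi_\rho(h)\,\frac{d\rho}\rho\right)\ge0
\end{equation}
in the sense of distributions.

Let $\Lambda\to\infty$. For each $\eta\in(0,\rho)$, the set $(\Pi\cap K)+\rho B_n$ contains $K+(\rho-\eta)B_n$ with probability tending to $1$, and it always lies in $K+\rho B_n$. By (C1) and (C2), $F$ is Hausdorff continuous on convex bodies with interior points. Therefore $\Phi_\rho(h)\to F(K(h)+\rho B_n)$ boundedly, and \eqref{eq:averaged} holds for this limit.

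Next divide by $\log(1/\sigma)$ and let $\sigma\downarrow0$. By (C1) and bounded convergence,
\[
\partial_k\bigl(\Phi(h+\eps s)-\Phi(h)\bigr)\ge0 .
\]
Dividing by $\eps$ and letting $\eps\downarrow0$ proves Proposition~\ref{prop:enlarge}.

\subsection*{Step 4 --- the signature of the Hessian}

Put $m=(N-1)/2$, so that $c_k>0$ for $k\le m$ and $c_k<0$ for $k>m$. Summing \eqref{eq:wronskian} from either end gives
\[
g_k=\sum_{i\le k}c_i(Qs)_i=-\sum_{i>k}c_i(Qs)_i .
\]
By Proposition~\ref{prop:enlarge}, the first expression is nonnegative when $k\le m$, and the second is nonnegative when $k\ge m$. Thus every $g_k$ is a nonnegative measure.

Since $J$ is tridiagonal and $Jc=0$, we have the identity
\[
J[\psi]=-\frac1{\sin\delta}\sum_{k=0}^{N-1}g_k\,c_kc_{k+1}
\Bigl(\frac{\psi_{k+1}}{c_{k+1}}-\frac{\psi_k}{c_k}\Bigr)^{\!2}.
\]
The product $c_kc_{k+1}$ is positive unless $k=m$. That one term vanishes when $\psi_m+\psi_{m+1}=0$, because $c_{m+1}=-c_m$.

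Given a constant vector $\phi$, choose
\[
t=\frac{\phi_m+\phi_{m+1}}{h_m+h_{m+1}} .
\]
The denominator is a positive multiple of the largest slice radius of $K(h)$, so $t$ is smooth on $\CC$. Then $Q[\phi-th]\le J[\phi-th]\le0$. Lemma~\ref{lem:concave}, with $\kappa=0$, shows that $G$ is concave on $\CC$. The approximation in Section~\ref{sec:hessian} completes the proof of Theorem~\ref{thm:axial}.

\section{\bf Proof of Theorem~\ref{thm:equality} --- equality}\label{sec:equality}

Suppose equality holds in \eqref{eq:BM}, and hence throughout \eqref{eq:chain}. When $\beta>1$, the function $\Theta$ is strictly increasing in each variable on $(0,\infty)^2$. Therefore $F(K)=F(\hull K)$ and $F(L)=F(\hull L)$, and the convex hulls give equality in \eqref{eq:BM}.

A segment $I$ has capacity zero, since cutting it in half gives $F(I)\le2^{1-\beta}F(I)$. Thus both hulls have interior points. The concave function $\mathcal G$ that they define in Proposition~\ref{prop:convex} meets its chord at $\tau=1/2$, and so it is affine. Now \eqref{eq:compare} forces $a''=0$. By the equality case of the Brunn--Minkowski theorem for area \cite[Theorem 7.1.1]{S14}, the hulls are positively homothetic.

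Conversely, under the stated conditions,
\[
F(K+L)^{1/\beta}\le F(\hull K+\hull L)^{1/\beta}=F(\hull K)^{1/\beta}+F(\hull L)^{1/\beta}=F(K)^{1/\beta}+F(L)^{1/\beta}.
\]
Theorem~\ref{thm:plane} supplies the reverse inequality.

\subsection*{Proof of Corollary~\ref{cor:fractional}}

We check that \eqref{eq:sobolev} and \eqref{eq:sausage} are capacities of degree $n-\alpha$.

In \eqref{eq:sobolev} the inner integral is $O(\min\{r^q,1\}\,r^{-1-sq})$, so the capacity is finite. Property (C1) holds because an admissible function for $E$ is also admissible for $E+\eps B_n$ when $\eps$ is small. Property (C2) follows by a change of variable. If $u,v$ are admissible for $E,E'$, then $u\vee v$ is admissible for $E\cup E'$ and $u\wedge v$ for $E\cap E'$. Convexity of $|\cdot|^q$ gives
\[
|a\vee b-a'\vee b'|^q+|a\wedge b-a'\wedge b'|^q\le|a-a'|^q+|b-b'|^q ,
\]
and integrating this inequality proves (C3).

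For \eqref{eq:sausage}, stationarity of increments makes $T\mapsto\E|E+R_T|$ subadditive. So the limit exists, is finite, and equals the infimum over $T$. For each $T$, the function $E\mapsto\E|E+R_T|$ is translation invariant and satisfies (C1) and (C3). Property (C1) passes to the infimum and (C3) to the limit. Self-similarity gives $\E|tE+R_{t^\alpha T}|=t^n\,\E|E+R_T|$, which proves (C2).

Parts (a) and (c) now follow from Theorems~\ref{thm:plane} and \ref{thm:axial}. For part (b), translate the plane to the origin and restrict $F$ to its subsets. The restriction is a planar capacity of the same degree.

\subsection*{Proof of Corollary~\ref{cor:width}}

We use the classical rotation mean argument, as in \cite{CL26}. Let $C_j$ be the Minkowski average of the $j$ rotations of $\hull K$ through multiples of $2\pi/j$. Theorem~\ref{thm:plane} and rotation invariance give $F(C_j)\ge F(\hull K)\ge F(K)$. The support function of $C_j$ is a Riemann sum that converges uniformly to $w(K)/2$. The first inequality of the corollary follows from (C1) and (C2). The second holds because $w(K)\le\diam K$.

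\section{\bf Counterexamples below degree $n-1$}\label{sec:counter}

\begin{example}[A capacity built from grids]\label{ex:grid}
If $n\ge2$ and $n-2<\beta<n-1$, then some capacity of degree $\beta$ on $\R^n$ violates \eqref{eq:BM} for a pair of rectangular boxes.
\end{example}

\begin{proof}
Put $\gamma=\beta-n+2\in(0,1)$. Let $\mathcal L=(\Z\times\R)\cup(\R\times\Z)$ be the unit grid. For compact $E\subset\R^2$, define
\[
d(E)=\bigl|(E+\mathcal L)\cap[0,1]^2\bigr|,\qquad
F_2(E)=\int_0^\infty d(E/\lambda)\,\lambda^{\gamma-1}\,d\lambda .
\]
The function $d$ satisfies (C1) and (C3), and it is translation invariant by periodicity. The integral converges because $d(E/\lambda)\le\min\{1,2\lambda^{-1}\diam E\}$. Thus $F_2$ is a capacity of degree $\gamma$.

Consider the rectangle $R^b=[0,1]\times[0,b]$ with $0<b\le1$. We have $d(R^b/\lambda)=1$ for $\lambda\le1$, and $d(R^b/\lambda)=(1+b)/\lambda-b/\lambda^2$ for $\lambda>1$. Hence
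\[
F_2(R^b)=f(b):=\frac1{\gamma(1-\gamma)}+\frac{b}{(1-\gamma)(2-\gamma)} .
\]

When $n=2$, take $F=F_2$. When $n\ge3$, let $F(E)$ be the integral of $F_2(E_y)$ over the parallel planar slices $E_y$, $y\in\R^{n-2}$. Properties (C1)--(C3) pass through this integral, and $F$ has degree $\gamma+n-2=\beta$.

Because $f$ is affine, the boxes $K_b=R^b\times[0,f(b)]^{n-2}$ form a Minkowski segment as $b$ varies. Along it,
\[
F(K_b)^{1/\beta}=f(b)^{(n-1)/\beta}.
\]
This function of $b$ is strictly convex, since $\beta<n-1$. Therefore \eqref{eq:BM} fails for any two distinct boxes in the family.
\end{proof}

\end{document}
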